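\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\cqq}{{q'(\cdot)}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
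\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp non-degeneracy conditions for fractional operators]
{Sharp non-degeneracy conditions for fractional operators on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le\alpha<n$ and $1/p(x)-1/q(x)=\alpha/n$. Cruz-Uribe and Roberts proved that $1<p_-\le p_+<n/\alpha$ if a fractional Calder\'on--Zygmund operator that is non-degenerate in the sense of Stein maps $L^\pp$ to $L^\qq$. We determine how far the hypothesis on the operator can be relaxed. We first show that a sublinear operator with the translation and dilation symmetries of the Riesz potential inherits its bound, with the same constant, at every constant exponent in $[p_-,p_+]$. For such operators no non-degeneracy or kernel estimate is needed. We then prove the conclusion for general fractional Calder\'on--Zygmund operators under a weak integral condition on the kernel, with sharp quantitative bounds. Finally, we characterize the operators for which the conclusion holds among all fractional Calder\'on--Zygmund operators of convolution type and, on measurable domains, among all classical Calder\'on--Zygmund operators.
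\end{abstract}

\maketitle

\section{Introduction}

The variable Lebesgue space $L^\pp(\R^n)$ is the analogue of $L^p(\R^n)$ in which the exponent is a measurable function; its theory is developed in \cite{CF,DHHR}. This paper is about a basic question on these spaces: if an operator is bounded, how close can the exponent come to the endpoints of the classical range?

We first recall the constant exponent case. Fix $0\le\alpha<n$, with the convention that $n/0=\infty$. For $1\le t\le n/\alpha$ define $t_\alpha$ by $1/t_\alpha=1/t-\alpha/n$. The fractional maximal operator $M_\alpha$ maps $L^t$ to $L^{t_\alpha}$ exactly when $1<t\le n/\alpha$. The Riesz potentials, and the Riesz transforms when $\alpha=0$, do so exactly when $1<t<n/\alpha$.

Now let $\pp$ be a measurable function with values in $[1,n/\alpha]$, let $p_-$ and $p_+$ be its essential infimum and supremum, and define $\qq$ by
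\begin{equation}\label{eq:q}
\frac1{p(x)}-\frac1{q(x)}=\frac\alpha n .
\end{equation}
Failure of an endpoint estimate does not by itself keep $\pp$ away from that endpoint (see Example~\ref{ex:lac}), so a separate argument is required. It is known that $p_->1$ if the Hardy--Littlewood maximal operator $M$ is bounded on $L^\pp$, and that $1<p_-\le p_+<\infty$ if all the Riesz transforms are \cite[Theorems 3.19 and 5.42]{CF}. Cruz-Uribe and Roberts \cite{CR} extended both results to $\alpha>0$. They proved that $M_\alpha:L^\pp\to L^\qq$ implies $p_->1$. They also proved that
\begin{equation}\label{eq:range}
1<p_-\le p_+<\frac n\alpha
\end{equation}
if $T:L^\pp\to L^\qq$ for a single fractional Calder\'on--Zygmund operator $T$ whose kernel satisfies Stein's non-degeneracy condition \cite{Stein}: for some $a>0$ and some unit vector $e$,
\begin{equation}\label{eq:stein}
|K(x,y)|\ge a|x-y|^{\alpha-n}\qquad\text{whenever }0\ne x-y\in\R e.
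\end{equation}

More is known when $\alpha=0$. Rutsky \cite{Rut} and Nieraeth \cite{Nie} showed that, on a large class of Banach function spaces, the boundedness of one operator that is non-degenerate in Stein's sense implies that of $M$ on the space and on its associate. Within the range \eqref{eq:range}, the boundedness of $M$ was characterized by Diening \cite{Die}, and recently in other ways by Gon\c calves, Oikari and Roberts \cite{GOR} and by Lerner \cite{Ler26}.

The arguments of \cite{CR,Nie,Rut} need the operator to dominate averages over cubes at every scale and in two opposite directions. Our goal is to find what is really needed for \eqref{eq:range}. We begin with homogeneous operators, that is, those which commute with translations and scale under dilations as $M_\alpha$ does (Definition~\ref{def:hom}). For them, no kernel condition is needed at all.

\begin{theorem}\label{thm:hom}
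Let $T$ be a sublinear operator that is homogeneous of order $\alpha$, and suppose that $T:L^\pp(\R^n)\to L^\qq(\R^n)$. Then:
\begin{enumerate}
\item[(a)] for every $t\in[p_-,p_+]$,
\[ \|T\|_{L^t\to L^{t_\alpha}}\le\|T\|_{L^\pp\to L^\qq}; \]
\item[(b)] $p_->1$, unless $|Tf|=c|f|$ for all $f$ and some constant $c$;
\item[(c)] if $T$ is linear, then \eqref{eq:range} holds, unless $T$ is a multiple of the identity.
\end{enumerate}
When $\alpha>0$, the only exception in {\rm(b)} and {\rm(c)} is $T=0$.
\end{theorem}

\begin{remark}
The case $T=M_\alpha$ of (b) is \cite[Theorem 1.1]{CR}. Part (c) applies to every non-constant bounded Fourier multiplier that is homogeneous of degree zero. For $0<\alpha<n$ it applies to convolution with $\omega(x/|x|)|x|^{\alpha-n}$ for every non-zero $\omega\in L^1(S^{n-1})$. No regularity of $\pp$ is assumed. Part (a) may be compared with \cite{KS}, where the norm of a Fourier multiplier on a Banach function space is bounded below by its norm on $L^2$.
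\end{remark}

We next drop translation invariance. Let $s=n/(n-\alpha)$ and $K^*(x,y)=K(y,x)$. For $R>1$ define
\begin{equation}\label{eq:Lambda}
\Lambda_K(R)=\limsup_{r\to0}\ \inf_{y\in\R^n}
\bigg(\int_{r<|x-y|<Rr}|K(x,y)|^s\,dx\bigg)^{1/s}.
\end{equation}

\begin{theorem}\label{thm:kernel}
Let $T$ be a fractional Calder\'on--Zygmund operator of order $\alpha$, with kernel $K$ and kernel constants $C_0,\delta$. There is $C=C(n,\alpha,\delta)$ such that for all $\pp$ and all $R>1$,
\begin{align}
\Lambda_K(R)&\le C\big(C_0+R^{\,n/(p_-)'}\,\|T\|_{L^\pp\to L^\qq}\big),\label{eq:kernel-a}\\
\Lambda_{K^*}(R)&\le C\big(C_0+R^{\,n/q_+}\,\|T\|_{L^\pp\to L^{\qq,\infty}}\big).\label{eq:kernel-b}
\end{align}
In particular, if $\Lambda_K$ is unbounded, then the strong $(\pp,\qq)$ inequality implies $p_->1$. If $\Lambda_{K^*}$ is unbounded, then the weak inequality already implies $p_+<n/\alpha$.
\end{theorem}

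\begin{remark}
Condition \eqref{eq:stein} makes $\Lambda_K(R)$ and $\Lambda_{K^*}(R)$ grow like $(\log R)^{1/s}$, so this contains the theorem of \cite{CR}. In that case we also get
\[ \max\{(p_-)',q_+\}^{1-\alpha/n}\le C\big(1+\|T\|_{L^\pp\to L^\qq}\big), \]
and the power is sharp (Corollary~\ref{cor:quant}). In general, $K$ may be one-sided, it may be large in directions that change with the point and the scale, and it may vanish at most scales.
\end{remark}

For convolution operators we obtain a complete answer. It takes different forms for $\alpha>0$ and for $\alpha=0$.

\begin{theorem}\label{thm:conv}
Let $T$ be a fractional Calder\'on--Zygmund operator of order $\alpha$ and of convolution type. Let $K(x-y)$ be its kernel and, if $\alpha=0$, let $m$ be its Fourier multiplier. The following are equivalent:
\begin{enumerate}
\item[(a)] every $\pp$ such that $T:L^\pp(\R^n)\to L^\qq(\R^n)$ satisfies $p_->1$;
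\item[(b)] every $\pp$ such that $T:L^\pp(\R^n)\to L^\qq(\R^n)$ satisfies $p_+<n/\alpha$;
\item[(c)] either $\alpha>0$ and
\[ \sup_{R>1}\ \limsup_{r\to0}\int_{r<|x|<Rr}|K(x)|^{\frac n{n-\alpha}}\,dx=\infty, \]
or $\alpha=0$ and $m(\xi)$ has no essential limit as $|\xi|\to\infty$.
\end{enumerate}
If {\rm(c)} fails, then {\rm(a)} and {\rm(b)} fail for exponents such that $1/\pp$ is continuous, radial, and constant outside a ball.
\end{theorem}

When $\alpha=0$ we can treat all Calder\'on--Zygmund operators, provided that we allow the spaces to be defined on measurable subsets of $\R^n$. Let
\[ d(T)=\inf\big\{\|\chi_E(T-c)\chi_E\|_{L^2\to L^2}: c\in\C,\ 0<|E|<\infty\big\}. \]
Thus $d(T)>0$ means that $T$ stays a fixed distance from the scalars on every set of positive measure.

\begin{theorem}\label{thm:czo}
Let $T$ be a Calder\'on--Zygmund operator.
\begin{enumerate}
\item[(a)] If $d(T)>0$, there is $c_T>0$ such that for every set $\Omega$ of positive measure and every exponent $\pp$ on $\Omega$,
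\[ \|T\|_{L^\pp(\Omega)\to L^\pp(\Omega)}\ge c_T\max\{(p_-)',p_+\}. \]
In particular, boundedness implies $1<p_-\le p_+<\infty$.
\item[(b)] If $d(T)=0$, there are a set $\Omega$ and an exponent $\pp$ on $\Omega$, with $p_-=1$ and $p_+=\infty$, such that $T$ is bounded on $L^\pp(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not have a characterization for non-convolution operators when $\alpha>0$. There Theorem~\ref{thm:kernel} gives a sufficient condition for boundedness to force $p_->1$, and Lemma~\ref{lem:glue} gives a necessary one. Also, we do not claim that one can take $\Omega=\R^n$ in Theorem~\ref{thm:czo}(b).
\end{remark}

In Section~\ref{sec:prelim} we collect definitions and known facts. In Section~\ref{sec:hom} we prove Theorem~\ref{thm:hom} by interpolating between all translates of the exponent. Section~\ref{sec:kernel} contains the proof of Theorem~\ref{thm:kernel}. In Section~\ref{sec:czo} we prove Theorem~\ref{thm:czo}, deriving part (a) from a lower bound that holds for arbitrary linear operators. In Section~\ref{sec:conv} we construct exponents that reach the endpoints and prove Theorem~\ref{thm:conv}.

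We use the following notation. Functions are complex valued unless we say otherwise, and $L^\infty_c$ consists of the bounded functions of compact support. We write $\av fE$ for the average of $f$ on $E$, and $\langle f,g\rangle=\int fg\,dx$. The transpose of $T$ for this pairing is $T^*$. Cubes have sides parallel to the axes, and $B_r=B(0,r)$. The constant $C$ may change at each occurrence. Throughout,
\[ \gamma=\frac\alpha n,\qquad s=\frac1{1-\gamma},\qquad u=\frac1{\pp},\qquad v=\frac1{\qq}=u-\gamma . \]

\section{Preliminaries}\label{sec:prelim}

\subsection{The Variable Lebesgue Spaces}
Given a measurable function $\pp:\Omega\to[1,\infty]$, let
\[ \|f\|_\pp=\inf\Big\{\lambda>0:\int_\Omega\big(|f(x)|/\lambda\big)^{p(x)}\,dx\le1\Big\}, \]
where $\tau^\infty=0$ if $\tau\le1$ and $\tau^\infty=\infty$ if $\tau>1$. This is the norm of \cite{DHHR}. It is equivalent to the norm used in \cite{CF,CR}, and equal to it if $\pp$ is finite almost everywhere.

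We call $F\ge0$ a \emph{density} if $\int F\,dx\le1$. With the convention $0^0=1$,
\begin{equation}\label{eq:ball}
\|f\|_\pp\le1\quad\Longleftrightarrow\quad |f|\le F^{1/\pp}\ \text{ for some density }F.
\end{equation}
We need H\"older's inequality and its converse \cite[Section 3.2]{DHHR}:
\begin{equation}\label{eq:holder}
\int|fg|\,dx\le2\|f\|_\pp\|g\|_\cpp,\qquad
\|f\|_\pp\le2\sup_{g\in L^\infty_c,\ \|g\|_\cpp\le1}|\langle f,g\rangle|,
\end{equation}
the latter for locally integrable $f$.

\subsection{Operators of Interest}
All operators are defined on $L^\infty_c$. The norm $\|T\|_{L^\pp\to L^\qq}$ is the least $A$ such that $\|Tf\|_\qq\le A\|f\|_\pp$ for $f\in L^\infty_c$. The weak norm $\|T\|_{L^\pp\to L^{\qq,\infty}}$ is the least $A$ such that $\lambda\|\chi_{\{|Tf|>\lambda\}}\|_\qq\le A\|f\|_\pp$ for all such $f$ and all $\lambda>0$. On a set $\Omega$ we consider functions that vanish off $\Omega$, and we restrict $Tf$ to $\Omega$.

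\begin{definition}\label{def:hom}
An operator $T$ from $L^\infty_c$ to the measurable functions is \emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(\lambda f)|=|\lambda||Tf|$ for $\lambda\in\C$. It is \emph{homogeneous of order $\alpha$} if
\[ T\big(f((\cdot-h)/r)\big)(h+rz)=r^\alpha\,Tf(z),\qquad h\in\R^n,\ r>0, \]
and if $Tf_j\to0$ locally in measure whenever the $f_j$ are uniformly bounded, are supported in a fixed ball, and tend to $0$ almost everywhere.
\end{definition}

The continuity requirement is automatic if $T$ satisfies a strong inequality for some exponent with $p_+<\infty$. Hence it is no restriction in Theorem~\ref{thm:hom} if $\alpha>0$, or if $T$ is bounded on $L^2$.

\begin{definition}\label{def:czo}
A \emph{standard kernel of order $\alpha$} is a function $K$, defined for $x\ne y$, such that for some $C_0>0$ and $0<\delta\le1$ we have $|K(x,y)|\le C_0|x-y|^{\alpha-n}$ and
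\begin{equation}\label{eq:smooth}
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le\frac{C_0|h|^\delta}{|x-y|^{n-\alpha+\delta}}
\end{equation}
for $|h|<|x-y|/2$. If $\alpha>0$, the associated \emph{fractional Calder\'on--Zygmund operator} is
\begin{equation}\label{eq:rep}
Tf(x)=\int K(x,y)f(y)\,dy.
\end{equation}
If $\alpha=0$, we mean a Calder\'on--Zygmund operator: a bounded linear operator on $L^2$ that satisfies \eqref{eq:rep} off the support of $f$. We say that $T$ is of \emph{convolution type} if it commutes with translations.
\end{definition}

The proof of Theorem~\ref{thm:kernel} uses \eqref{eq:rep} only off the support of $f$, so it also covers the slightly different definition in \cite{CR}.

These operators map $L^t$ to $L^{t_\alpha}$ for $1<t<n/\alpha$. We will use the following form of the weighted estimates.

\begin{lemma}\label{lem:weights}
Let $T$ be as in Definition~\ref{def:czo}, and let $I\subset(\gamma,1)$ be a compact interval. There are $\mu,C>0$ such that $\|e^bTf\|_{t_\alpha}\le C\|e^bf\|_t$ whenever $1/t\in I$ and $b$ is a bounded real function with $\|b\|_{\BMO}\le\mu$.
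\end{lemma}

\begin{proof}
Let $1/t$ be an endpoint of $I$. If $\mu$ is small, the John--Nirenberg inequality shows that $e^b$ is in the class $A_{t,t_\alpha}$ with a uniform constant. The estimate then follows from \cite{MW} if $\alpha>0$, and from the $A_p$ theory of singular integrals \cite{CoF,Gra} if $\alpha=0$. For the other values of $t$, apply the Riesz--Thorin theorem to $e^bTe^{-b}$.
\end{proof}

\section{Homogeneous Operators}\label{sec:hom}

If $\pp$ were smooth, we could prove Theorem~\ref{thm:hom}(a) by concentrating a test function near a point. At scale $r$ a normalized function has height $r^{-n/p(x)}$, so this works if the oscillation of $u$ is $o(1/\log(1/r))$. For a measurable exponent we have no such control. However, $T$ is bounded for every translate of $\pp$, and by interpolation we can replace $u$ by an average of its translates, which is Lipschitz.

Given a ball $B$ and real functions $\phi,\psi\in L^\infty(B)$, define
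\[ N(\phi,\psi)=\sup\Big\{\int_B|Ta|\,e^\psi\,dx:\ |a|\le e^\phi\chi_B\Big\}. \]
This quantity increases with $\phi$ and $\psi$, and $N(\phi+\lambda,\psi+\lambda')=e^{\lambda+\lambda'}N(\phi,\psi)$ for constants $\lambda,\lambda'$. In particular, it is continuous under uniform convergence. The next lemma is a version of the Riesz--Thorin theorem for sublinear operators, which goes back to Calder\'on and Zygmund \cite{CZ}.

\begin{lemma}\label{lem:convex}
Let $T$ be as in Theorem~\ref{thm:hom}, and let $0<A<\infty$. The set $\mathcal C=\{(\phi,\psi):N(\phi,\psi)\le A\}$ is convex. It contains the limit of each of its uniformly bounded, almost everywhere convergent sequences.
\end{lemma}

\begin{proof}
Suppose that $(\phi_j,\psi_j)\to(\phi,\psi)$ in this sense and that $|a|\le e^\phi\chi_B$. Let $a_j=ae^{\phi_j-\phi}$. Then $\big||Ta_j|-|Ta|\big|\le|T(a_j-a)|\to0$ locally in measure. Fatou's lemma along a subsequence gives $\int_B|Ta|e^\psi\le A$.

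For convexity, take $(\phi_0,\psi_0),(\phi_1,\psi_1)\in\mathcal C$ and $0<\theta<1$. Let $(\phi,\psi)$ be their convex combination with weights $1-\theta$ and $\theta$, and fix $a$ with $|a|\le e^\phi\chi_B$. The Hahn--Banach theorem holds for maps into a Dedekind complete vector lattice, such as the real measurable functions \cite[Chapter 1]{AB}. It gives a real-linear map $S_0$ with $S_0f\le|Tf|$ for all $f$ and $S_0a=|Ta|$.

Let $Sf=S_0f-iS_0(if)$. This map is complex linear, and $\re(\omega Sf)=S_0(\omega f)\le|Tf|$ if $|\omega|=1$. Thus $|Sf|\le|Tf|$, and $Sa=|Ta|$. Since $N(0,0)<\infty$, $S$ is bounded from $L^\infty(B)$ to $L^1(B)$. Therefore
\[ H(z)=\int_BS\big(ae^{(z-\theta)(\phi_1-\phi_0)}\big)\,e^{\psi+(z-\theta)(\psi_1-\psi_0)}\,dx \]
is entire and bounded for $0\le\re z\le1$. On both boundary lines $|H|\le A$. By the three lines theorem, $\int_B|Ta|e^\psi=H(\theta)\le A$.
\end{proof}

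\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $A=\|T\|_{L^\pp\to L^\qq}$; we may assume that $A>0$.

(a) Fix a ball $B$, and densities $F,G$ on $B$ that are bounded above and below by positive constants. Put
\[ \Phi(w)=\big(w\log F,\ (1-w+\gamma)\log G\big). \]
It suffices to prove that
\begin{equation}\label{eq:goal}
N(\Phi(w))\le A,\qquad 1/p_+\le w\le1/p_-.
\end{equation}
Indeed, let $w=1/t$, and let $f,g\in L^\infty_c$ satisfy $\|f\|_t<1$ and $\|g\|_{(t_\alpha)'}<1$. We can choose $B,F,G$ so that $|f|\le F^w\chi_B$ and $|g|\le G^{1-w+\gamma}\chi_B$. Then \eqref{eq:goal} gives $\int|Tf||g|\le A$.

Fix $0<\theta<1$, and for $0\le\tau\le1$ let
\[ c(\tau)=\Big(\frac\theta\tau\Big)^\tau\Big(\frac{1-\theta}{1-\tau}\Big)^{1-\tau}, \]
extended by continuity to the endpoints. This function is positive. By the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:amgm}
c(\tau)X^\tau Y^{1-\tau}\le\theta X+(1-\theta)Y,\qquad X,Y\ge0.
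\end{equation}

Let $0<r<1/e$ and $L=\log r^{-n}$. For $h\in\R^n$ and $z\in B$ define
\begin{align*}
\phi_h(z)&=u(h+rz)\big(\log F(z)+L\big),\\
\psi_h(z)&=\big(1-v(h+rz)\big)\big(\log G(z)+L\big)+\log c\big(v(h+rz)\big).
\end{align*}
The functions $\tilde F(x)=r^{-n}F((x-h)/r)$ and $\tilde G(x)=r^{-n}G((x-h)/r)$ are densities on $h+rB$. If $|a|\le e^{\phi_h}\chi_B$ and $\tilde a(x)=a((x-h)/r)$, then $|\tilde a|\le\tilde F^u$. By \eqref{eq:ball}, $|T\tilde a|\le AX^v$ for some density $X$. Homogeneity and \eqref{eq:amgm} now give
\[ r^{n+\alpha}\int_B|Ta|\,e^{\psi_h}\,dz=\int_{h+rB}|T\tilde a|\,c(v)\,\tilde G^{1-v}\,dx\le A. \]
In other words,
\begin{equation}\label{eq:eachh}
N(\phi_h,\psi_h)\le Ae^{(1+\gamma)L}\qquad\text{for all }h\in\R^n.
\end{equation}

Fix a ball $D$, and let $(\bar\phi,\bar\psi)$ be the average of $(\phi_h,\psi_h)$ over $h\in D$. The map $h\mapsto(\phi_h,\psi_h)$ is bounded in $L^\infty(B)$ and continuous in $L^1(B)$. Hence $(\bar\phi,\bar\psi)$ is a bounded, almost everywhere limit of convex combinations of these pairs. By Lemma~\ref{lem:convex} it satisfies \eqref{eq:eachh} as well.

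The symmetric difference of $D$ and $D+rz$ has measure $O(r)$, uniformly for $z\in B$. Therefore, uniformly on $B$ as $r\to0$,
\begin{align*}
\bar\phi&=\av uD(\log F+L)+O(rL),\\
\bar\psi&=(1-\av vD)(\log G+L)+\av{\log c(v)}D+O(rL).
\end{align*}
Since $\av uD+1-\av vD=1+\gamma$, the constant multiples of $L$ cancel the factor $e^{(1+\gamma)L}$. As $rL\to0$, we conclude that
\[ N\big(\Phi(\av uD)\big)\le A\exp\big(-\av{\log c(v)}D\big). \]

Now shrink $D$ to a Lebesgue point $x_0$ of $u$. This gives $N(\Phi(u(x_0)))\le A/c(v(x_0))$. If we let $\theta\to v(x_0)$, then $c(v(x_0))\to1$. So \eqref{eq:goal} holds for $w=u(x_0)$ and almost every $x_0$. By continuity it holds for $w=1/p_\pm$. Since $\Phi$ is affine, Lemma~\ref{lem:convex} gives it for all intermediate $w$.

(b) If $p_-=1$, then $T:L^1\to L^s$ by (a). Fix $\varphi\in C_c(\R^n)$ with $\int\varphi=1$, and let $\varphi_r=r^{-n}\varphi(\cdot/r)$. Put $\Psi=|T\varphi|\in L^s$ and $\Psi_r=|T\varphi_r|=r^{\alpha-n}\Psi(\cdot/r)$. For $f\in C_c(\R^n)$, the Riemann sums for $f*\varphi_r$ converge in $L^1$, and those for $|f|*\Psi_r$ converge in $L^s$. Hence, by sublinearity and translation invariance,
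\[ |T(f*\varphi_r)|\le|f|*\Psi_r. \]
As $r\to0$, the left-hand side tends to $|Tf|$ in $L^s$.

If $\alpha>0$, then for every $R>0$ Young's inequality gives
\[ \big\||f|*\Psi_r\big\|_s\le r^\alpha\|f\|_s\|\Psi\chi_{B_R}\|_1+\|f\|_1\|\Psi\chi_{\R^n\setminus B_R}\|_s. \]
Let $r\to0$ and then $R\to\infty$ to get $Tf=0$. By density, $T=0$.

If $\alpha=0$, then $|f|*\Psi_r\to\|\Psi\|_1|f|$ in $L^1$. Thus $|Tf|\le\|\Psi\|_1|f|$, first for continuous $f$ and then for all $f\in L^\infty_c$. By sublinearity it follows that $|T(f\chi_E)|=|Tf|\chi_E$ for every $E$. So there is a bounded function $b$ with $|T\chi_E|=b\chi_E$ for all bounded $E$, and $b$ is constant by translation invariance. Then $|Tf|=b|f|$ for simple functions, and by density for all $f$.

(c) Let $T$ be linear. If $T:L^1\to L^s$, the proof of (b) shows that $T=0$ when $\alpha>0$. When $\alpha=0$ it shows that $T(f\chi_E)=\chi_ETf$, so $T$ is multiplication by a function, which must be constant. This settles the case $p_-=1$.

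If $p_+=n/\alpha$, then $T:L^{n/\alpha}\to L^\infty$ by (a). For $g\in L^\infty_c$, the functional $f\mapsto\langle Tf,g\rangle$ is continuous under bounded pointwise convergence on each ball. It is therefore given by a locally integrable function $T^*g$, and $\|T^*g\|_s\le A\|g\|_1$. The operator $T^*$ is linear and homogeneous of order $\alpha$, so the previous case applies to it.
\end{proof}

\begin{example}
Part (a) transfers every constant exponent obstruction. For $n\ge2$ the spherical maximal operator is unbounded on $L^t$ when $t\le n/(n-1)$ (see \cite{Stein}), so its boundedness on $L^\pp$ forces $p_->n/(n-1)$. For $n\ge3$ the multiplier $\chi_{\{|\xi'|<\xi_n\}}$ is unbounded on $L^t$ when $t\ne2$, by Fefferman's theorem \cite{Fef} and de Leeuw's restriction theorem. So it is bounded on $L^\pp$ only if $p(x)=2$ almost everywhere.
\end{example}

\begin{remark}
The proofs in \cite{CR} first show that $\pp$ satisfies a Muckenhoupt-type condition on cubes, called $K_0^\alpha$. That route is not available here. The Hilbert transform in the variable $x_1$ is bounded on $L^\pp(\R^2)$ if $p(x)=2$ for $x_2<0$ and $p(x)=3$ for $x_2>0$. Yet $|Q|^{-1}\|\chi_Q\|_\pp\|\chi_Q\|_\cpp$ is unbounded on small cubes centered at the origin.
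\end{remark}

\section{Fractional Singular Integral Operators}\label{sec:kernel}

For the constant exponent $1$, the obstruction to boundedness is that the image of an approximate point mass at $y$ is close to $K(\cdot,y)$. In general we place this mass on a cube where the average of $u$ is almost as large as possible. The idea of using an extremal cube is taken from \cite{CR}. We combine it with Jensen's inequality, which makes two-sided estimates for $\|\chi_Q\|_\pp$ unnecessary.

\begin{lemma}\label{lem:test}
Let $K$ be a standard kernel of order $\alpha$, let $u:\R^n\to[\gamma,1]$ be measurable with essential supremum $u_+$, and let $v=u-\gamma$. Suppose that
\begin{equation}\label{eq:test}
\int_QV^{-u(y)}\,dy\ \sum_iH_i\int_{P_i}(\lambda_i/V)^{1-v(x)}\,dx\le2A
\end{equation}
whenever
\begin{itemize}
\item $Q$ and the $P_i$ are finitely many non-overlapping cubes of volume $V$, and each $P_i$ is at a positive distance from $Q$;
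\item $\lambda_i>0$ and $\sum_i\lambda_i\le1$;
\item $\re(\omega_iK)\ge H_i>0$ on $P_i\times Q$ for some constants $\omega_i$ with $|\omega_i|=1$.
\end{itemize}
Then $\Lambda_K(R)\le C(C_0+AR^{\,n(1-u_+)})$ for all $R>1$.
\end{lemma}

\begin{proof}
Fix $R$, and let $r$ be small. All cubes in this proof have diameter $r/8$ and volume $V<1$. Choose $Q$ so that
\begin{equation}\label{eq:extremal}
\av uP\le\av uQ+\frac1{\log(1/V)}\qquad\text{for every cube }P.
\end{equation}
By the Lebesgue differentiation theorem, $\av uQ\to u_+$ as $r\to0$.

Let $y_0$ be the center of $Q$, and let $U=\{x:r<|x-y_0|<Rr\}$. Tile $\R^n$ by cubes, and let $P_1,\dots,P_J$ be those that meet $U$; then $J\le CR^n$. If $x_i$ is the center of $P_i$, choose $|\omega_i|=1$ with $\omega_iK(x_i,y_0)\ge0$, and set
\[ H_i=\max\Big\{0,\ \inf_{P_i\times Q}\re(\omega_iK)\Big\}. \]
By \eqref{eq:smooth}, for $x\in P_i$ we have
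\[ |K(x,y_0)|\le H_i+CC_0r^\delta|x-y_0|^{\alpha-n-\delta}. \]
Since $(n-\alpha)s=n$, it follows that
\begin{equation}\label{eq:disc}
\|K(\cdot,y_0)\|_{L^s(U)}\le\Big(V\sum_iH_i^s\Big)^{1/s}+CC_0.
\end{equation}

We now estimate the sum, omitting the indices with $H_i=0$. Let $\mu_i=H_i^s/\sum_jH_j^s$ and $\lambda_i=\frac12(\mu_i+1/J)$. For small $r$ we have $1\le\lambda_i/V\le1/V$. By Jensen's inequality and \eqref{eq:extremal},
\begin{gather*}
\int_QV^{-u}\,dy\ge V^{1-\av uQ},\\
\int_{P_i}(\lambda_i/V)^{1-v}\,dx\ge V(\lambda_i/V)^{1-\av v{P_i}}
\ge e^{-1}V^{\av vQ}\lambda_i^{1-\av vQ}.
\end{gather*}
Moreover, $1-\av vQ=\gamma+(1-\av uQ)$, so
\[ \lambda_i^{1-\av vQ}\ge(\mu_i/2)^\gamma(2J)^{\av uQ-1}. \]
Insert these estimates in \eqref{eq:test}. The powers of $V$ combine to $V^{1-\gamma}=V^{1/s}$, and $\sum_iH_i\mu_i^\gamma=(\sum_iH_i^s)^{1/s}$. We obtain
\[ \Big(V\sum_iH_i^s\Big)^{1/s}\le4eA\,(2J)^{1-\av uQ}. \]
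Combine this with \eqref{eq:disc} and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
First let $A=\|T\|_{L^\pp\to L^\qq}<\infty$. In the setting of Lemma~\ref{lem:test}, put
\[ f=V^{-u}\chi_Q,\qquad g=\sum_i(\lambda_i/V)^{1-v}\chi_{P_i}. \]
By \eqref{eq:ball}, $\|f\|_\pp\le1$ and $\|g\|_\cqq\le1$. On $P_i$ we have $|Tf|\ge H_i\int f$. Hence \eqref{eq:test} follows from H\"older's inequality. Since $1-u_+=1/(p_-)'$, this proves \eqref{eq:kernel-a}.

Now let $A=\|T\|_{L^\pp\to L^{\qq,\infty}}<\infty$. We apply the lemma to $K^*$, with $(1-v,1-u)$ in place of $(u,v)$. Put $f=\sum_i\omega_i(\lambda_i/V)^u\chi_{P_i}$, so that $\|f\|_\pp\le1$. On $Q$,
\[ \re Tf\ge\Sigma:=\sum_iH_i\int_{P_i}(\lambda_i/V)^u\,dx. \]
The weak inequality gives $\Sigma\,\|\chi_Q\|_\qq\le A$. By H\"older's inequality, $\int_QV^{-(1-v)}\le2\|\chi_Q\|_\qq$. Together these give the required form of \eqref{eq:test}. Since $1-\esssup(1-v)=1/q_+$, we get \eqref{eq:kernel-b}.

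Finally, the right-hand side of \eqref{eq:kernel-a} does not depend on $R$ if $p_-=1$. The same is true of \eqref{eq:kernel-b} if $p_+=n/\alpha$.
\end{proof}

The hypothesis of the next result is the fractional form of Hyt\"onen's non-degeneracy condition \cite{Hyt}. It is weaker than \eqref{eq:stein}.

\begin{corollary}\label{cor:quant}
Suppose that there is $a>0$ with the following property, for both $K$ and $K^*$: for every $y$ and every $0<r<1$ there is $x$ with $|x-y|\ge r$ at which the kernel has modulus at least $ar^{\alpha-n}$. Then
\[ \max\{(p_-)',q_+\}^{1-\alpha/n}\le C\big(1+\|T\|_{L^\pp\to L^\qq}\big), \]
where $C$ does not depend on $\pp$.
\end{corollary}

\begin{proof}
The size estimate forces $|x-y|\le C_1r$. By \eqref{eq:smooth}, $|K(\cdot,y)|\ge\frac a2r^{\alpha-n}$ on $B(x,\kappa r)$ for a fixed $\kappa<1/2$. So the integral of $|K(\cdot,y)|^s$ over $\{r/2<|\cdot-y|<2C_1r\}$ is bounded below. Summing over disjoint annuli gives $\Lambda_K(R)^s\ge c\log R-C$, and likewise for $K^*$. If $T$ is bounded, then $(p_-)'$ and $q_+$ are therefore finite. Take $R=e^{(p_-)'}$ in \eqref{eq:kernel-a} and $R=e^{q_+}$ in \eqref{eq:kernel-b}.
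\end{proof}

The power $1-\alpha/n$ cannot be increased. The $L^t\to L^{t_\alpha}$ norm is $O(\max\{t',t_\alpha\}^{1-\alpha/n})$ for the Riesz potentials \cite[Theorem 4.3]{LL} and, when $\alpha=0$, for the Riesz transforms \cite{Gra}.

\section{Classical Singular Integral Operators}\label{sec:czo}

In this section $\alpha=0$. Test functions can then be spread over many small sets without loss, and the problem becomes purely measure theoretic.

\begin{definition}
Let $T$ and $T^*$ be mutually transposed linear operators from $L^\infty_c$ to $L^1_{\mathrm{loc}}$. For a bounded set $E$ of positive measure, let
\[ \nu_T(E)=\sup\frac{|\langle Tf,g\rangle|}{|X|+|Y|}. \]
The supremum is over disjoint sets $X,Y\subset E$ of positive measure and functions with $|f|\le\chi_X$ and $|g|\le\chi_Y$. Let $\nu(T)=\inf_E\nu_T(E)$.
\end{definition}

Clearly $\nu(T^*)=\nu(T)$. The following result needs no kernel. Its proof places $N$ test functions inside one another, in the spirit of the comparison of singular integrals with martingale transforms in \cite{Bou,GMS}.

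\begin{prop}\label{prop:nu}
Let $T$ be as above, with $\nu(T)>0$. For every set $\Omega$ of positive measure and every exponent $\pp$ on $\Omega$,
\[ \|T\|_{L^\pp(\Omega)\to L^\pp(\Omega)}\ge\frac{\nu(T)}{192}\max\{(p_-)',p_+\}. \]
\end{prop}

\begin{proof}
Fix $0<\nu<\nu(T)$, and suppose that the norm $A$ on the left is finite.

\emph{Step 1: one generation.} Let $S$ be a bounded set of positive measure. Take a maximal collection of pairwise disjoint sets $X_i\cup Y_i\subset S$ that carry functions $f_i,g_i$ as in the definition, with $\langle Tf_i,g_i\rangle>\nu(|X_i|+|Y_i|)$. The collection is countable, and by maximality it covers almost all of $S$. Hence a finite subcollection satisfies $\sum_i\langle Tf_i,g_i\rangle>\nu|S|$.

This sum is the mean of $\langle T\sum_i\epsilon_if_i,\sum_i\epsilon_ig_i\rangle$ over all choices of signs. So there are $f,g$ with $fg=0$, $|f|,|g|\le\chi_S$ and $|\langle Tf,g\rangle|>\nu|S|$. Split the set $\{g\ne0\}$ into two halves of equal measure, and restrict $g$ to the half that contributes more. Let $X_S$ be the complement of that half in $S$. After multiplying by $i$ if necessary, we obtain a function $g_S$ such that
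\[ |X_S|\ge\tfrac12|S|,\qquad|g_S|\le\chi_{S\setminus X_S},\qquad
\int_{X_S}|\tau_S|\,dx>\frac\nu4|S|,\quad\text{where }\tau_S=\re T^*g_S. \]
Partition $X_S$, up to a null set, into finitely many sets $S'$ of positive measure such that
\begin{equation}\label{eq:children}
\sum_{S'}|S'|\essinf_{S'}|\tau_S|\ge\frac\nu4|S|.
\end{equation}
Call these sets the children of $S$. Finally, put
\[ h_S=\chi_{X_S}\sgn\tau_S,\qquad m_S=\frac{|S|}{|X_S|}\chi_{X_S}. \]
Note that $1\le m_S\le2$ on $X_S$ and $\int m_S=|S|$.

\emph{Step 2: $N$ generations.} Fix a bounded set $E$ of positive measure and an integer $N\ge1$. Let $\mathcal S_0=\{E\}$, and let $\mathcal S_{k+1}$ consist of the children of the sets in $\mathcal S_k$. With independent random signs $\epsilon_S$, define
\[ f=\prod_{k=0}^{N-1}\sum_{S\in\mathcal S_k}(m_S+\epsilon_Sh_S),\qquad
g=\sum_{k=0}^{N-1}\sum_{S\in\mathcal S_k}\epsilon_Sg_S. \]
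Then $0\le f\le3^N\chi_E$. Also $|g|\le\chi_E$, because the sets $S\setminus X_S$ are pairwise disjoint.

Let $m_k=\sum_{S\in\mathcal S_k}m_S$. On each $S\in\mathcal S_k$ the product $\prod_{j<k}m_j$ is a constant $a_S$. By induction,
\[ \sum_{S\in\mathcal S_k}a_S|S|=|E|,\qquad\text{and}\qquad
\int_S\prod_{k\le j<N}m_j\,dx=|S|\quad(S\in\mathcal S_k). \]
By independence, $\Ex f=\prod_{j<N}m_j$, and for $S\in\mathcal S_k$ with $k<N$,
\[ \Ex(\epsilon_Sf)=a_Sh_S\prod_{k<j<N}m_j. \]
The last product has average $1$ on each child of $S$. Hence, by \eqref{eq:children},
\[ \re\Ex\langle Tf,\epsilon_Sg_S\rangle=a_S\int_{X_S}|\tau_S|\prod_{k<j<N}m_j\,dx\ge\frac\nu4a_S|S|. \]
Summing over $S$ and $k$, we conclude that
\begin{equation}\label{eq:stack}
\re\Ex\langle Tf,g\rangle\ge\frac{N\nu}4|E|,\qquad\Ex\int f\,dx=|E|.
\end{equation}

\emph{Step 3: the choice of $E$.} Suppose that $N<(p_-)'$. Then there is a bounded set $E_0\subset\Omega$ with $0<|E_0|\le1$ on which $u\ge1-1/N$. For every integer $j\ge1$, the pigeonhole principle gives $E\subset E_0$ with $|E|\ge|E_0|/j$ and $w_1-w_0\le1/j$, where $w_0$ and $w_1$ are the essential infimum and supremum of $u$ on $E$. Fix $j$ so large that
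\[ |E|^{w_0-w_1}\le(j/|E_0|)^{1/j}\le2. \]

Construct $f$ and $g$ on this set. By \eqref{eq:ball}, $\|g\|_\cpp\le|E|^{1-w_1}$. Let $\lambda=1+\av fE$. Then $F=(1+f)\chi_E/(\lambda|E|)$ is a density, and on $E$,
\[ f\le3^{N(1-w_0)}f^{w_0}\le3(1+f)^{w_0}\le3\lambda|E|^{w_0}F^u. \]
So $\|f\|_\pp\le3\lambda|E|^{w_0}$. Since $\Ex\lambda=2$, \eqref{eq:stack} and H\"older's inequality give
\[ \frac{N\nu}4|E|\le12A|E|^{1+w_0-w_1}\le24A|E|. \]
That is, $A\ge N\nu/96$.

We only used the inequality $|\langle Tf,g\rangle|\le2A\|f\|_\pp\|g\|_\cpp$. It is unchanged if we replace $T$ by $T^*$ and $\pp$ by $\cpp$. So the same bound holds for every $N<p_+$. Since $\max\{(p_-)',p_+\}\ge2$, the result follows.
\end{proof}

\begin{lemma}\label{lem:nud}
If $T$ is a Calder\'on--Zygmund operator and $\nu(T)=0$, then $d(T)=0$.
\end{lemma}

\begin{proof}
Given $0<\eta<1$, choose $E$ with $\nu_T(E)\le\eta$. Let $X,Y,f,g$ be as in the definition of $\nu_T(E)$, and let $\sigma=\max\{|X|/|Y|,|Y|/|X|\}$. Since $T$ is bounded on $L^4$ and $L^{4/3}$,
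\[ \frac{|\langle Tf,g\rangle|}{(|X||Y|)^{1/2}}\le\min\{2\eta\sigma^{1/2},\,C\sigma^{-1/4}\}\le C\eta^{1/4}\sigma^{-1/16}. \]
Hence, for every $D\subset E$, the operator $\chi_DT\chi_{E\setminus D}$ is of restricted weak type $(t,t)$ for $1/t=\frac12\pm\frac1{16}$, with constant $C\eta^{1/4}$. By the Marcinkiewicz theorem \cite{Gra}, its norm on $L^2$ is at most $C\eta^{1/4}$.

We finish with an averaging argument that is standard in operator algebras (cf.\ \cite{Chr}). Let $T_j=\sum_Q\chi_{Q\cap E}T\chi_{Q\cap E}$, summed over the dyadic cubes of side $2^{-j}$. Form $D$ by including each $Q\cap E$ independently with probability $1/2$. Then
\[ \chi_ET\chi_E-T_j=4\,\Ex\big(\chi_DT\chi_{E\setminus D}\big), \]
so this difference has norm at most $C\eta^{1/4}$. A cluster point of $(T_j)$ in the weak operator topology commutes with multiplication by $\chi_{Q\cap E}$ for all dyadic $Q$. It is therefore multiplication by some $b\in L^\infty(E)$. On a subset $E'\subset E$ of positive measure, $b$ is within $\eta$ of a constant $c$. Thus $\|\chi_{E'}(T-c)\chi_{E'}\|_{L^2\to L^2}\le C\eta^{1/4}$.
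\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:czo}]
Part (a) follows from Lemma~\ref{lem:nud} and Proposition~\ref{prop:nu}.

For (b), fix a sequence $t_k\in(1,\infty)$ with $\inf t_k=1$ and $\sup t_k=\infty$. If $\|\chi_E(T-c)\chi_E\|_{L^2\to L^2}\le1$, then $|c|\le\|T\|_{L^2\to L^2}+1$. Since $d(T)=0$ and $T$ is bounded on every $L^t$, $1<t<\infty$, interpolation gives sets $E_k$ of positive measure with
\[ \|\chi_{E_k}T\chi_{E_k}\|_{L^{t_k}\to L^{t_k}}\le C_1:=\|T\|_{L^2\to L^2}+2. \]

This estimate passes to subsets. We may thus arrange that $|E_{k+1}|\le|E_k|/3$, remove from each $E_k$ all the later sets, and pass to compact subsets of positive measure. The sets are now disjoint and compact. For $k\ge2$ let $d_k>0$ be the distance from $E_k$ to $E_1\cup\dots\cup E_{k-1}$. Keeping these numbers fixed, shrink the sets once more so that $|E_k|\le2^{-k}$ and, for $k\ge2$,
\[ |E_k|^{1/\max\{t_k,t_k'\}}\le2^{-k}d_k^n. \]
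Let $\Omega=\bigcup_kE_k$ and $p(x)=t_k$ on $E_k$.

Take $f,g\in L^\infty_c$, vanishing off $\Omega$, with $\|f\|_\pp,\|g\|_\cpp\le1$. Let $f_k,g_k$ be their restrictions to $E_k$. By Young's inequality,
\[ \sum_k|\langle Tf_k,g_k\rangle|\le C_1\sum_k\big(\|f_k\|_{t_k}^{t_k}+\|g_k\|_{t_k'}^{t_k'}\big)\le2C_1. \]
We also have $\|f\|_1,\|g\|_1\le2$, and $\|f_k\|_1,\|g_k\|_1\le2^{-k}d_k^n$ for $k\ge2$. By the size estimate for $K$, the terms $\langle Tf_i,g_j\rangle$ with $i\ne j$ and $\max\{i,j\}=k$ contribute at most $4C_02^{-k}$ in total. So $|\langle Tf,g\rangle|\le2C_1+4C_0$, and $T$ is bounded by \eqref{eq:holder}.
\end{proof}

\begin{remark}
We have $d(T)>0$ if, for some $a>0$,
\[ \limsup_{x\to y}|x-y|^n|K(x,y)|>a\qquad\text{for almost every }y. \]
Indeed, given $E$, let $y$ be such a point that is also a point of density of $E$. Choose $x$ close to $y$ with $r^n|K(x,y)|>a$, where $r=|x-y|$. For a small fixed $\kappa$, the sets $X=E\cap B(y,\kappa r)$ and $Y=E\cap B(x,\kappa r)$ fill at least half of their balls. By \eqref{eq:smooth}, $|\langle(T-c)\chi_X,\chi_Y\rangle|$ is then at least a fixed multiple of $(|X||Y|)^{1/2}$. So when $\alpha=0$, non-degeneracy along one sequence at almost every point is enough.
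\end{remark}

\section{Convolution Operators}\label{sec:conv}

We now prove Theorem~\ref{thm:conv}. The main task is to construct an exponent with $p_-=1$ when (c) fails. We first show that in this case $T$ has the following property for some $t_1\in(1,n/\alpha)$ and $C_1\ge1$:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{for each }t\in(1,t_1]\text{ there is }r(t)>0\text{ such that}\\
\|\chi_{B_{r(t)}}T\chi_{B_{r(t)}}\|_{L^t\to L^{t_\alpha}}\le C_1.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:mult}
Let $T$ be a Calder\'on--Zygmund operator of convolution type with multiplier $m$. If $d(T)=0$, then $m$ has an essential limit at infinity. If $m$ has such a limit, then \eqref{eq:local} holds.
\end{lemma}

\begin{proof}
The distribution $\check m$ agrees with $K$ away from the origin. Take $\varphi\in C_c^\infty$ equal to $1$ near the origin, and write $m=m_0+\widehat{K_\infty}$, where $m_0=\widehat{\varphi\check m}$ and $K_\infty=(1-\varphi)K\in L^2$.

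By \eqref{eq:smooth}, $\|K_\infty-K_\infty(\cdot-h)\|_1\le C|h|^\delta$ for small $h$. Hence $|\widehat{K_\infty}(\xi)|\le C|\xi|^{-\delta}$ for almost every large $\xi$. The function $m_0$ is a multiple of $m*\hat\varphi$, so it is bounded and has a bounded gradient. The distribution $x_j\varphi\check m$ differs from the integrable function $x_j\varphi K$ by a distribution supported at the origin. So $\partial_jm_0$ is a polynomial plus a function that vanishes at infinity. The polynomial is constant since $\partial_jm_0$ is bounded, and it is zero since $m_0$ is bounded. Thus $m-m_0\to0$ and $\nabla m_0\to0$ at infinity.

Suppose that $\|\chi_E(T-c)\chi_E\|_{L^2\to L^2}\le\eta$. Let $\mu$ be the probability measure with density proportional to $|\widehat{\chi_E}|^2$. Testing on modulations of $\chi_E$ gives
\[ \Big|\int m(\xi+\zeta)\,d\mu(\zeta)-c\Big|\le\eta\qquad\text{for all }\xi. \]
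By dominated convergence, the integral is $m_0(\xi)+o(1)$ as $|\xi|\to\infty$. So $\limsup|m_0-c|\le\eta$. If $d(T)=0$, then $\eta$ is arbitrary. Hence $m_0$ has a limit, and so does $m$.

For the second statement, suppose that $m\to c$. If $f$ is supported in $B_r$, then $|\hat f|\le Cr^{n/2}\|f\|_2$. By Plancherel's theorem, for every $R>0$,
\[ \|(T-c)f\|_2\le\Big(\esssup_{|\xi|>R}|m-c|+C\|m-c\|_\infty(Rr)^{n/2}\Big)\|f\|_2. \]
So the norm of $\chi_{B_r}(T-c)\chi_{B_r}$ on $L^2$ tends to $0$ as $r\to0$. By interpolation the same is true on $L^t$ for $1<t<\infty$. This gives \eqref{eq:local} with $C_1=|c|+1$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $\alpha>0$, and let $T$ be a fractional Calder\'on--Zygmund operator of convolution type. If $\Lambda=\sup_R\Lambda_K(R)<\infty$, then \eqref{eq:local} holds.
\end{lemma}

\begin{proof}
We may assume that $C_0=1$. Fix $t_1\in(1,n/\alpha)$ and $1<t\le t_1$. Here $u=1/t$ and $v=u-\gamma$ are constants, and $v\ge1/t_1-\gamma>0$. For densities $F,G$ supported in $B_r$, we must bound
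\[ \iint|K(x-y)|F(y)^uG(x)^{1-v}\,dx\,dy. \]
Put
\[ w=|x-y|^{-n},\qquad\kappa=\frac{|K(x-y)|^s}w\le1,\qquad a=\frac{F(y)}w,\qquad b=\frac{G(x)}w. \]
The integrand equals $w^2\kappa^{1/s}a^ub^{1-v}$. We claim that
\begin{equation}\label{eq:pointwise}
\kappa^{1/s}a^ub^{1-v}\le ab+a^{1+\gamma}\chi_{\{a\le1\}}+b^{1+\gamma}\chi_{\{b\le1\}}
+b^{1-v}\chi_{\{b>1\}}+\kappa a^u\chi_{\{a>1\}}.
\end{equation}
If $a,b>1$, the left-hand side is at most $ab$. If $a,b\le1$, it is at most $\max\{a,b\}^{1+\gamma}$. If $a\le1<b$, it is at most $b^{1-v}$. If $b\le1<a$, we use Young's inequality and the fact that $sv\le1$:
\[ \kappa^{1/s}a^ub^{1-v}=(ab)^{1-v}\big(\kappa^{1/(sv)}a^{1-(1-u)/v}\big)^v\le ab+\kappa a^u. \]
This proves \eqref{eq:pointwise}.

Multiply \eqref{eq:pointwise} by $w^2$ and integrate. The first term gives $\int F\int G\le1$. For fixed $y$ with $F(y)>0$, polar coordinates turn $w\,dx$ into $|B_1|\,da/a$. So the second term gives at most $|B_1|/\gamma$. In the same way, integrating first in $y$, the third and fourth terms give at most $|B_1|/\gamma$ and $|B_1|/v$.

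The last term gives at most
\[ \int F(y)\int_{\rho(y)<|z|<2r}|K(z)|^s\Big(\frac{|z|}{\rho(y)}\Big)^{-n/t'}\,dz\,dy,
\qquad\rho(y)=F(y)^{-1/n}. \]
Let $R=e^{t'}$, and choose $r=r(t)$ so that $\int_{\rho<|z|<R\rho}|K|^s\le\Lambda^s+1$ for all $\rho<2r$. Split the inner integral at the radii $R^j\rho(y)$, $j\ge0$. It is then at most $(\Lambda^s+1)\sum_{j\ge0}e^{-nj}$. All these bounds are uniform for $1<t\le t_1$.
\end{proof}

The next lemma joins the estimates in \eqref{eq:local} together; it does not need translation invariance. The treatment of the variable exponent as a weight, by means of pointwise multipliers of $\BMO$, follows Lerner \cite{Ler05}.

\begin{lemma}\label{lem:glue}
Let $T$ be a fractional Calder\'on--Zygmund operator of order $\alpha$ that satisfies \eqref{eq:local}. Then there is a continuous radial exponent $\pp$, equal to $t_1$ outside $B_1$ and with $p(0)=1$, such that $T:L^\pp(\R^n)\to L^\qq(\R^n)$.
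\end{lemma}

\begin{proof}
\emph{Step 1: small weights.} Let $c_1=1/t_1$ and $c_1\le c<1$. Take $\mu$ and $C$ from Lemma~\ref{lem:weights} for $I=[c_1,c]$. Suppose that $1/t\in I$, $0<\theta<1$, and $b$ is bounded and real with $\|b\|_{\BMO}\le\theta\mu$. Interpolate with change of measure \cite{SW} between \eqref{eq:local} and the estimate with weight $e^{b/\theta}$. On $B_{r(t)}$ this gives the estimate with weight $e^b$ and constant $C_1^{1-\theta}C^\theta$, which is at most $2C_1$ for small $\theta$.

Hence there is a positive, non-increasing function $\eta$ on $[c_1,1)$ such that
\begin{equation}\label{eq:weighted}
|\langle Tf,g\rangle|\le2C_1\|e^bf\|_t\|e^{-b}g\|_{(t_\alpha)'}
\end{equation}
whenever $1<t\le t_1$, $\|b\|_{\BMO}\le\eta(1/t)$, and $f,g$ are supported in $B_{r(t)}$. After decreasing $\eta$, we may assume that for $t=t_1$ this also holds without the restriction on supports, with another constant.

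\emph{Step 2: slow transitions.} For $0<\rho\le1/e$ let
\[ \zeta_\rho(x)=\min\Big\{1,\ \max\Big\{0,\ \frac{\log|x|}{\log\rho}-1\Big\}\Big\}. \]
This function is continuous, vanishes for $|x|\ge\rho$, and equals $1$ for $|x|\le\rho^2$. Given bounded densities $F$ and $G$, define
\[ W=\Big(M\big[(F+G+\chi_{B_1})^{1/2}\big]\Big)^2. \]
Then $W$ is bounded and $W\ge F+G+\chi_{B_1}$. Moreover, $W(x)\ge c_n(1+|x|)^{-2n}$, and $\int W\le C_n$ because $M$ is bounded on $L^2$. We claim that
\begin{equation}\label{eq:bmo}
\|\zeta_\rho\log W\|_{\BMO}\le C_2,
\end{equation}
where $C_2$ depends only on $n$.

It is enough to consider cubes $Q$ that meet $B_1$. Let $\ell$ be the side length of $Q$. The mean oscillation of $\zeta_\rho\log W$ on $Q$ is at most
\[ 2\|\log W\|_{\BMO}+2\,|\av{\log W}Q|\,\av{|\zeta_\rho-\av{\zeta_\rho}Q|}Q. \]
The first term is bounded by the Coifman--Rochberg theorem \cite{CoR}. By Jensen's inequality and the lower bound for $W$, we have $|\av{\log W}Q|\le C(1+|\log\ell|)$. It remains to bound the mean oscillation of $\zeta_\rho$ by $C/(1+|\log\ell|)$. There are three cases.
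\begin{itemize}
\item If $\ell\ge1$, it is at most $C\ell^{-n}$.
\item If $\rho^3\le\ell<1$, it is at most $C/\log(1/\rho)$, because $\log|x|\in\BMO$.
\item If $\ell<\rho^3$, it is at most $C\ell\rho^{-2}\le C\ell^{1/3}$, because $|\nabla\zeta_\rho|\le\rho^{-2}$.
\end{itemize}
This proves \eqref{eq:bmo}.

\emph{Step 3: the exponent.} Define recursively
\[ \theta_k=\min\Big\{\frac{\eta(c_k)}{2C_2},\ \frac{1-c_k}2\Big\},\qquad c_{k+1}=c_k+\theta_k. \]
Since $\eta$ is positive and non-increasing, $c_k\to1$ and $C_2(\theta_k+\theta_{k+1})\le\eta(c_k)$. Let $\sigma_k=\max\{c_{k+1},1-c_1+\gamma\}<1$. Choose radii $0<\rho_k\le\min\{1/e,r(1/c_k)\}$ such that, for $k\ge2$,
\begin{equation}\label{eq:radii}
\rho_k\le\rho_{k-1}^2,\qquad\rho_k^{\,n(1-\sigma_k)}\le2^{-k}\rho_{k-1}^n.
\end{equation}
Define the exponent by
\[ u=\frac1\pp=c_1+\sum_{k\ge1}\theta_k\zeta_{\rho_k}. \]
It is continuous and radial, $u(0)=1$, and $u=c_1$ outside $B_1$.

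\emph{Step 4: boundedness.} By \eqref{eq:holder} it suffices to bound $|\langle Tf,g\rangle|$ for $f,g\in L^\infty_c$ with $\|f\|_\pp,\|g\|_\cqq\le1$. Since $T:L^{t_1}\to L^{(t_1)_\alpha}$, we may assume that $f$ and $g$ vanish near the origin. Form $W$ from the bounded densities $F=|f|^\pp$ and $G=|g|^\cqq$. Then $|f|\le W^u$ and $|g|\le W^{1-v}$.

Let $\Omega_0=\{|x|\ge\rho_1\}$ and $\Omega_k=\{\rho_{k+1}\le|x|<\rho_k\}$ for $k\ge1$. Let $f_k,g_k$ be the restrictions of $f,g$ to $\Omega_k$.

We first treat neighboring regions. For $k\ge1$, the set $U_k=\Omega_k\cup\Omega_{k+1}$ lies in $B_{r(1/c_k)}$. On it,
\[ u=c_k+\zeta,\qquad\zeta=\theta_k\zeta_{\rho_k}+\theta_{k+1}\zeta_{\rho_{k+1}}. \]
The bounded function $b=-\zeta\log W$ satisfies $\|b\|_{\BMO}\le\eta(c_k)$ by \eqref{eq:bmo}. On $U_k$ we have $e^b|f|\le W^{c_k}$ and $e^{-b}|g|\le W^{1-c_k+\gamma}$. So \eqref{eq:weighted}, with $t=1/c_k$, gives
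\[ |\langle Tf_i,g_j\rangle|\le2C_1\Big(\int_{U_k}W\,dx\Big)^{1+\gamma},\qquad i,j\in\{k,k+1\}. \]
The sum over $k$ is bounded, since $\int W\le C_n$ and each point lies in at most two of the $U_k$. The terms with $i,j\in\{0,1\}$ are handled in the same way, with $\zeta=\theta_1\zeta_{\rho_1}$ and the global estimate for $t=t_1$.

It remains to treat the terms with $|i-j|\ge2$. Fix $l=\max\{i,j\}$. If $|x|\ge\rho_{l-1}$ and $y\in\Omega_l$, then $|x-y|\ge|x|/2$. So these terms contribute at most
\[ C\int_{|x|\ge\rho_{l-1}}|x|^{\alpha-n}(|f|+|g|)\,dx\ \int_{\Omega_l}(|f|+|g|)\,dy. \]
The first integral is at most $C\rho_{l-1}^{-n}$. To see this, use $|f|,|g|\le W$ on $B_1$. Outside $B_1$, use H\"older's inequality with constant exponents and the fact that $1<t_1<n/\alpha$.

On $\Omega_l$ we have $W\ge1$ and $u,1-v\le\sigma_l$. By H\"older's inequality and \eqref{eq:radii}, the second integral is at most
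\[ 2\int_{\Omega_l}W^{\sigma_l}\,dy\le C|\Omega_l|^{1-\sigma_l}\le C2^{-l}\rho_{l-1}^n. \]
The product is at most $C2^{-l}$, and summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Suppose that (c) holds. If $\alpha>0$, then $\Lambda_K=\Lambda_{K^*}$ is unbounded, and (a) and (b) follow from Theorem~\ref{thm:kernel}. If $\alpha=0$, then $d(T)>0$ by Lemma~\ref{lem:mult}, and they follow from Theorem~\ref{thm:czo}(a).

Suppose that (c) fails. By Lemma~\ref{lem:mult} or Lemma~\ref{lem:window}, $T$ satisfies \eqref{eq:local}. The exponent given by Lemma~\ref{lem:glue} has $p_-=1$, so (a) fails.

Condition (c) also fails for $T^*$, whose kernel is $K(-x)$ and whose multiplier, if $\alpha=0$, is $m(-\xi)$. So there is an exponent $\tilde p(\cdot)$ as in Lemma~\ref{lem:glue} with $T^*:L^{\tilde p(\cdot)}\to L^{\tilde q(\cdot)}$. By \eqref{eq:holder}, $T:L^{\tilde q'(\cdot)}\to L^{\tilde p'(\cdot)}$. The exponents $\pp=\tilde q'(\cdot)$ and $\qq=\tilde p'(\cdot)$ satisfy \eqref{eq:q}, and $p_+=n/\alpha$. So (b) fails.
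\end{proof}

We close with an example showing that the two cases of Theorem~\ref{thm:conv} are really different.

\begin{example}\label{ex:lac}
Let $\psi\ne0$ be smooth, odd, and supported in $\{1<|x|<2\}$. Define the standard kernel
\[ K(x)=\sum_{j\ge1}2^{j^2(n-\alpha)}\psi(2^{j^2}x). \]
If $\alpha=0$, the multiplier is $m(\xi)=\sum_j\hat\psi(2^{-j^2}\xi)$, and $m(2^{j^2}\xi)\to\hat\psi(\xi)$ for each $\xi$. So $m$ has no limit at infinity. Hence boundedness on $L^\pp$ forces $1<p_-\le p_+<\infty$, although $K$ vanishes at most scales.

If $\alpha>0$, then for fixed $R$ and small $r$ the annulus $\{r<|x|<Rr\}$ meets the support of at most one term. So $\Lambda_K(R)\le\|\psi\|_s$ for all $R$, and $T:L^\pp\to L^\qq$ for an exponent with $p_-=1$. This is so even though $K\notin L^s$, and therefore $T$ does not map $L^1$ to $L^s$.
\end{example}

\end{document}
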